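# Exact Absorbing Times of Quantum Walks and the Hypercube Conjectures of Yamasaki, Kobayashi and Imai

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum walk that is measured after every step may never reach its target, and the runs that do reach it may be exponentially long. We derive a closed formula for the mean absorbing time in terms of the eigenphases and spectral weights of the unmeasured walk. We use it to settle three conjectures of Yamasaki, Kobayashi and Imai (2003) on the Grover walk on the $n$-dimensional hypercube. The conjectured absorbing probabilities are correct, and the nominal absorbing time is $O(n^2)$ at every distance. The third conjecture holds for adjacent and antipodal vertices but fails at the middle distance, where the conditional mean is $\Theta(\sqrt n\,2^n)$ rather than $\Theta(2^n)$. Between antipodal vertices the mean is $(\pi^{3/2}/4)n^{3/2}+O(n)$, although every higher moment is exponential. We also show that the probability of absorption at Kempe's hitting time is $\Theta(n^{-1/2})$. The best previous lower bound was $\Omega(1/n)$.

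**Keywords:** quantum walks, hitting times, absorbing boundaries, expected runtime, hypercube

## 1 Introduction

A quantum walk can be run as a loop that tests after each step whether the particle has reached a target vertex. We would like to know how often such a loop stops, how long its stopping runs take on average, and how much of that average comes from very long runs. These questions are harder than their classical counterparts because each unsuccessful test changes the state.

The Grover walk on the hypercube is the standard example [1, 2, 3, 7]. A classical walk needs $\Theta(2^n)$ steps on average to cross the $n$-dimensional cube. We show that the crossing time $\tau$ of the measured quantum walk satisfies

$$
\mathbb P(\tau\le 2n)=\Theta(n^{-1/2}),\qquad
\mathbb E[\tau]=\frac{\pi^{3/2}}4n^{3/2}+O(n),\qquad
\mathbb E[\tau^2]=2^{n+O(\log n)}.
$$

Thus the exponential speedup holds in expectation without any restarts, even though rare long runs make the variance exponential.

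**Existing approaches to quantum hitting times.** One approach stops the walk at a deadline and restarts it. Kempe [2] proved that the antipode is detected within about $\pi n/2$ steps with probability $\Omega(1/(n\log^2n))$. Mulherkar [6] recently improved this to $\Omega(1/n)$. These bounds do not control the mean of an uninterrupted run.

A second approach expresses the mean through the measured evolution, by inverting a superoperator [3] or by summing over the poles of a generating function [10]. Those poles are not explicit, and on the hypercube some are exponentially close to the unit circle. To our knowledge, even polynomial growth of the antipodal mean has only been observed numerically [1, 3, 5].

**Design choice.** We work in the eigenbasis of the unmeasured walk. The mean is a quadratic form in the initial state, and it satisfies an equation that describes one iteration of the loop. In this basis we can write down a solution and check it by substitution.

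**Contributions.**

- **An exact runtime formula.** For a rank-one test, the mean is an explicit double sum over eigenphases (Theorem 3.4). The formula also covers tests of higher rank that split into rank-one sectors.
- **A bound independent of the smallest weight.** If a symmetry carries the detected state to the initial state, the mean is bounded in terms of the number and spacing of the eigenphases alone (Corollary 3.5).
- **Resolution of the hypercube conjectures.** We find the absorbing probability and the leading term of the mean at every distance (Theorem 4.1).
- **Early and late absorption.** We find the order of Kempe's concurrent hitting probability and the exponential growth rate of every moment above the first (Theorems 4.2 and 4.3).

**Organization.** Section 2 states the conjectures. Section 3 develops the formula, and Section 4 applies it. Sections 5 and 6 contain related work and the conclusion. All proofs are in the supplemental text, Sections A–E.

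## 2 Motivating Example

### 2.1 The absorbing walk and three conjectures

Fix $n\ge2$. The walk has basis states $|a,v\rangle$, with a coin $a\in\{1,\dots,n\}$ and a position $v\in\{0,1\}^n$. Let $u\in\mathbb C^n$ be the uniform unit vector. One step is

$$
U=S\bigl((2uu^\dagger-I)\otimes I\bigr),\qquad S|a,v\rangle=|a,v\oplus e_a\rangle .
$$

The walk starts in $\psi=|u,v\rangle$, where $v$ has Hamming weight $j\ge1$. Before each step we measure the projection $P$ onto position $0$, and we stop if the particle is there. The number of steps $\tau$ has distribution

$$
\mathbb P(\tau=t)=\bigl\|P\bigl(U(I-P)\bigr)^t\psi\bigr\|^2 . \tag{2.1}
$$

Following [1], we call $q_j=\mathbb P(\tau<\infty)$ the *absorbing probability* and $m_j=\mathbb E[\tau;\tau<\infty]$ the *nominal absorbing time*. The conditional mean $m_j/q_j$ is the *real absorbing time*. Yamasaki, Kobayashi and Imai conjectured the following [1, Conjectures 2–4].

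1. The absorbing probability is $q_j=\min\{1,n/\binom nj\}$.
2. The nominal time is $O(n^2)$, uniformly in $j$.
3. The real time is $(n^2-n+2)/2$ for $j=1$, is $O(n^2)$ for $j=n$, and is $\Theta(2^n)$ for $j$ close to $n/2$.

The uniform coin state is the one used in [2, 3] and in the reduction to a line in [1]. The description of the process in [1] names a basis coin state instead. Section E shows that this reading contradicts the table from which the conjectures were drawn, and that the $O(n^2)$ bound holds for it as well.

### 2.2 Why a decay rate is not enough

The uniform superposition of all basis states is an eigenvector of $U$ with weight only $2^{-n}$ at the target. The measured walk therefore has modes that decay exponentially slowly, and a bound based on the slowest rate cannot be polynomial. The initial state also has exponentially small weight on those modes. We need a formula in which these two small quantities cancel exactly.

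## 3 Spectral Sectors and an Exact Runtime Formula

### 3.1 Reducing a Measured Loop to Sectors

**Definition 3.1 (Sectors and profiles).** A *sector* is a finite set $\Theta\subset\mathbb R/2\pi\mathbb Z$ with positive weights $w_\theta$ summing to one. A *profile* is a function $f\in L^2(w)$. Put

$$
(Zf)_\theta=e^{i\theta}f_\theta,\qquad Qf=f-\langle 1,f\rangle,\qquad a_t(f)=\langle1,(ZQ)^tf\rangle .
$$

The *runtime form* of the sector is $\mathcal T_w[f]=\sum_{t\ge0}t\,|a_t(f)|^2$.

**Proposition 3.2 (Sector decomposition).** Let $U=\sum_\theta e^{i\theta}E_\theta$ be the spectral decomposition of a unitary on a finite-dimensional space. Suppose that the range of $P$ has an orthonormal basis $(d_\ell)$ with $\langle d_\ell,E_\theta d_{\ell'}\rangle=0$ for all $\theta$ and all $\ell\ne\ell'$. Define weights and, on their supports, profiles by

$$
w^\ell_\theta=\langle d_\ell,E_\theta d_\ell\rangle,\qquad f^\ell_\theta=\langle d_\ell,E_\theta\psi\rangle/w^\ell_\theta .
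$$

Then the probability (2.1) equals $\sum_\ell|a_t(f^\ell)|^2$.

**Running example: the sectors of the hypercube.** For $0\le k\le n$, write

$$
b_k=2^{-n}\binom nk,\qquad x_k=1-\frac{2k}n,\qquad \omega_k=\arccos x_k,\qquad s_k=\sin\omega_k .
$$

The set $\Theta=\{\pm\omega_k\}$ has $2n$ points. We call the points other than $0$ and $\pi$ *interior*. Let $\nu$ put mass $1/2$ on each of $0$ and $\pi$, and set $\lambda=1/(n-1)$. The normalized Krawtchouk polynomial $K_j^n(k)$ is the average of $(-1)^{y\cdot v}$ over $y\in\{0,1\}^n$ of weight $k$, for a fixed $v$ of weight $j$.

**Lemma 3.3 (Spectral data).** The hypercube walk splits into $n$ sectors on $\Theta$.

1. The *uniform sector* has weight $w_{\pm\omega_k}=b_k/2$ at interior points and $w_0=w_\pi=2^{-n}$. The profile of $|u,v\rangle$ is $f_j(\pm\omega_k)=K_j^n(k)$.
2. The $n-1$ *transverse sectors* have weights $w'=(1-\lambda)\nu+\lambda w$. For $j\in\{0,n\}$ their profiles vanish. Otherwise, in a suitable basis, only one profile is nonzero. It vanishes at $0$ and $\pi$, and at interior points it is
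$$
\rho_j(\pm\omega_k)=\pm\sqrt{j(n-j)}\,s_k\,K^{n-2}_{j-1}(k-1).
$$

### 3.2 Solving the Loop Equation

For any sector, put $\kappa_{\theta\varphi}=\cot\frac{\theta-\varphi}2$ for $\theta\ne\varphi$, and $\kappa_{\theta\theta}=0$. Define

$$
g_\theta=\sum_\varphi(w_\theta+w_\varphi)\kappa_{\theta\varphi},\qquad
\Lambda=\max_\theta\sum_\varphi|\kappa_{\theta\varphi}| .
$$

**Theorem 3.4 (Exact runtime formula).** Every profile satisfies $\sum_t|a_t(f)|^2=\|f\|^2$. For real $f$,

$$
\mathcal T_w[f]=\frac14\sum_{\theta,\varphi}w_\varphi\,(f_\theta-f_\varphi)^2\,(1+g_\theta\kappa_{\theta\varphi}). \tag{3.1}
$$

For complex $f$, the runtime form is given by the matrix (A.1).

No weight appears in a denominator of (3.1). A bounded profile therefore cannot be slowed down by small weights.

**Corollary 3.5 (Bounds from phase spacing).** For real $f$,

$$
\mathcal T_w[f]\le\|f\|_\infty^2\bigl(|\Theta|+\Lambda\|g\|_\infty\bigr), \tag{3.2}
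$$

and four times this bound holds for complex $f$. We have $\|g\|_\infty\le2\Lambda$. If the points of $\Theta$ are $\delta$-separated, then $\Lambda\le4(1+\log|\Theta|)/\delta$. In particular, if $P=dd^\dagger$ and $\psi=Vd$ for a unitary $V$ commuting with $U$, then

$$
\mathbb E[\tau;\tau<\infty]\le4|\Theta|+8\Lambda^2 .
$$

**Running example: the function $g$ on the hypercube.** In the uniform sector, $g$ comes from a discrete Hilbert transform of the binomial distribution. For $k\in\mathbb Z$, let

$$
h_k=\sum_{\substack{0\le l\le n\\ k-l\text{ odd}}}\frac{b_l}{k-l}.
$$

**Lemma 3.6 (Evaluation of $g$).** In the uniform sector, $g_{\pm\omega_k}=\pm ns_kh_k$. Moreover,

$$
\|w\|_\infty=O(n^{-1/2}),\qquad \|g\|_\infty=O(\sqrt n),\qquad \Lambda=O(n\log n).
$$

## 4 Case Studies

### 4.1 The Conjectures of Yamasaki, Kobayashi and Imai

**Theorem 4.1 (Absorbing probabilities and times).** The walk of Section 2.1 has the following properties.

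(a) For $1\le j\le n$, the absorbing probability is $q_j=\min\{1,n/\binom nj\}$.

(b) At distance one, $m_1=(n^2-n+2)/2$.

(c) At the antipode,
$$
m_n=n+4\sum_{k=1}^{n-1}k(n-k)h_k^2=\frac{\pi^{3/2}}4n^{3/2}+O(n).
$$

(d) Uniformly for $1\le j\le n-1$, with $j_*=\min\{j,n-j\}$,
$$
m_j=\frac{j_*}{4j_*-2}\,n^2+O(n^{3/2}\log n).
$$

Parts (a) and (d) give $m_j/q_j\sim\frac n4\binom nj$ whenever $j_*\to\infty$. The table compares these results with the conjectures.

| Quantity | Conjecture | Result |
|---|---|---|
| Absorbing probability | $\min\{1,n/\binom nj\}$ | True |
| Nominal time | $O(n^2)$ | True, and tight for every $j\ne n$ |
| Real time, $j=1$ | $(n^2-n+2)/2$ | True |
| Real time, $j=n$ | $O(n^2)$ | True; the order is $n^{3/2}$ |
| Real time, $j=n/2+O(\sqrt n)$ | $\Theta(2^n)$ | False; the order is $\sqrt n\,2^n$ |

At the middle distance the quantum walk is therefore slower than the classical walk, even after conditioning on absorption.

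For $n=8$, part (c) uses $(h_1,h_2,h_3)=-(23/105,\,4/15,\,1/5)$ and gives $m_8\approx22.3137$. This value, $m_1=29$, and the probabilities in (a) all agree with [1, Table 1]. Larger simulations in [1] suggested $m_n\approx1.25\,n^{3/2}$. The limiting constant is $\pi^{3/2}/4\approx1.392$.

### 4.2 Early and Late Absorption

At time about $\pi n/2$, the unmeasured walk is at the antipode with probability close to one [2]. Measuring after every step reduces the detection probability by a factor of order $\sqrt n$.

**Theorem 4.2 (Concurrent hitting probability).** Let $j=n$ and fix $C\ge2$. For $\pi n/2+1\le T\le Cn$,

$$
\mathbb P(\tau\le T)=\Theta(n^{-1/2}).
$$

The slow modes of Section 2.2 leave the mean polynomial, but they make every higher moment exponential.

**Theorem 4.3 (Higher moments).** For every fixed real $r>1$, uniformly for $1\le j\le n$,

$$
\mathbb E[\tau^r;\tau<\infty]=2^{(r-1)n+O(\log n)}.
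$$

## 5 Related Work

**Quantum walks on the hypercube.** We use the Fourier decomposition of Moore and Russell [7]. Kempe [2] introduced one-shot and concurrent hitting times. Our lower bound in Theorem 4.2 follows her comparison of the two, in the Cauchy–Schwarz form used by Mulherkar [6], and gains a factor $\sqrt n$ from the large sieve. Krovi and Brun [3] and Makmal et al. [5] studied the antipodal mean numerically.

**First detection.** Grünbaum, Velázquez, Werner and Werner [8] proved that the mean return time to a pure state is the number of eigenphases in its spectral measure. We recover and use this identity. The renewal equation in Section D appears in [8, 9]. Liu, Yin, Ziegler and Barkai [10] express the mean transition time through the poles of the generating function, whereas (3.1) uses only the spectral data of $U$. Krovi and Brun [4] and Thiel et al. [11] explain absorbing probabilities below one by symmetry, and Theorem 4.1(a) is a calculation of that kind.

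**Runtime verification.** Identifying a runtime observable through the one-step equation of a quantum loop is a technique from program verification [13, 14]. Yu, Gao and Zhou [14] also read moment growth from bounded tests at a variable time scale. The lower bound in Theorem 4.3 applies a test of this type to amplitudes.

## 6 Conclusion

The mean absorbing time of a rank-one measured walk has a closed form in the spectral data of its unitary step. On the hypercube, this form proves two conjectures of Yamasaki, Kobayashi and Imai and corrects the third. It also establishes the exponential speedup in expected hitting time that earlier work had found by simulation. Our method requires the test to split into rank-one sectors. A comparable formula for general tests would be a useful next step.

## Guide to the Supplemental Text

Section A proves the general results, and Section B computes the spectral data of the hypercube. Section C proves Theorem 4.1. Section D proves Theorems 4.2 and 4.3. Section E treats basis coin states.

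**Conventions.** Inner products are conjugate-linear in the first argument. Asymptotic statements refer to $n\to\infty$. Implicit constants depend only on the fixed parameters $C$ and $r$, where these occur. We use the following standard facts:

$$
\max_kb_k=O(n^{-1/2}),\qquad \sum_kb_kx_k^2=\frac1n,\qquad \sum_kb_k^2=\frac{1+O(1/n)}{\sqrt{\pi n}} .
$$

Since $s_k^2=4k(n-k)/n^2$, every interior point has $|\sin\theta|\ge n^{-1/2}$.

## A The Exact Runtime Formula

*Proof of Proposition 3.2.* The spaces $\mathcal H_\ell=\operatorname{span}_\theta\{E_\theta d_\ell\}$ are mutually orthogonal and invariant under $U$. On $\mathcal H_\ell$, the projection $P$ acts as $d_\ell d_\ell^\dagger$. The orthogonal complement of their sum is invariant under $U$ and annihilated by $P$.

The map $f\mapsto\sum_\theta f_\theta E_\theta d_\ell$ is unitary from $L^2(w^\ell)$ onto $\mathcal H_\ell$. It sends $1$ to $d_\ell$ and intertwines $Z$ with $U$. It sends $f^\ell$ to the projection of $\psi$ onto $\mathcal H_\ell$. Hence (2.1) splits as claimed. ∎

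*Proof of Theorem 3.4.* Suppose that $ZQf=\zeta f$ with $|\zeta|=1$. Then $\|Qf\|=\|f\|$, so $Qf=f$ and $Zf=\zeta f$. Thus $f$ has mean zero and is supported on at most one point, which forces $f=0$. Consequently $(ZQ)^t\to0$ geometrically. Iterating $\|f\|^2=|a_0(f)|^2+\|ZQf\|^2$ gives

$$
\|(ZQ)^tf\|^2=\sum_{s\ge t}|a_s(f)|^2 .
$$

This proves the first claim and shows that $\mathcal T_w[f]=\sum_{t\ge1}\|(ZQ)^tf\|^2$.

We now define a candidate $A[f]=\sum_{\theta,\varphi}\overline{f_\theta}A_{\theta\varphi}f_\varphi$ for the runtime form. For $\theta\ne\varphi$, set

$$
A_{\theta\varphi}=-\tfrac14\bigl[w_\theta+w_\varphi+i(g_\theta w_\varphi-g_\varphi w_\theta)\bigr](1-i\kappa_{\theta\varphi}),
\qquad
A_{\theta\theta}=-\sum_{\varphi\ne\theta}A_{\theta\varphi}. \tag{A.1}
$$

Antisymmetry of $\kappa$ gives $\sum_\theta g_\theta=0$, and $A_{\varphi\theta}=\overline{A_{\theta\varphi}}$ off the diagonal. The diagonal is real, because

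$$
4\operatorname{Im}A_{\theta\theta}
=\sum_\varphi\bigl[g_\theta w_\varphi-g_\varphi w_\theta-(w_\theta+w_\varphi)\kappa_{\theta\varphi}\bigr]
=g_\theta-0-g_\theta=0 .
$$

So $A$ is Hermitian with zero row sums, and therefore $A[f]=A[Qf]$.

For $\theta\ne\varphi$ we have $(1-e^{i(\varphi-\theta)})(1-i\kappa_{\theta\varphi})=2$. Hence

$$
(1-e^{i(\varphi-\theta)})A_{\theta\varphi}
=w_\theta\mathbf 1_{\theta=\varphi}-\tfrac12\bigl[w_\theta(1-ig_\varphi)+(1+ig_\theta)w_\varphi\bigr].
$$

This also holds on the diagonal, where both sides vanish. Summing against $\overline{f_\theta}f_\varphi$ yields

$$
A[f]-A[Zf]=\|f\|^2-\operatorname{Re}\Bigl(\overline{\langle1,f\rangle}\sum_\varphi(1-ig_\varphi)f_\varphi\Bigr). \tag{A.2}
$$

Applying (A.2) to $Qf$ gives the loop equation

$$
A[f]=\|ZQf\|^2+A[ZQf].
$$

Since $(ZQ)^t\to0$, iteration shows that $A=\mathcal T_w$.

For real $f$, the zero row sums give $A[f]=-\frac12\sum_{\theta\ne\varphi}\operatorname{Re}A_{\theta\varphi}\,(f_\theta-f_\varphi)^2$. By (A.1),

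$$
-4\operatorname{Re}A_{\theta\varphi}=w_\varphi(1+g_\theta\kappa_{\theta\varphi})+w_\theta(1+g_\varphi\kappa_{\varphi\theta}).
$$

The two terms contribute equally to the sum, which proves (3.1). ∎

Taking $f=1$ in (A.2) recovers the return-time identity of [8]:

$$
\mathcal T_w[e^{i\theta}]=|\Theta|-1. \tag{A.3}
$$

*Proof of Corollary 3.5.* Using $(f_\theta-f_\varphi)^2\le4\|f\|_\infty^2$ in (3.1) gives (3.2). For complex $f$, use $\mathcal T_w[f]\le2\mathcal T_w[\operatorname{Re}f]+2\mathcal T_w[\operatorname{Im}f]$. The bound on $g$ is immediate.

On each side of a given point, the $\ell$-th nearest point is at distance at least $\ell\delta$. Since $|\cot(\xi/2)|\le2/|\xi|$ for $0<|\xi|\le\pi$, the bound on $\Lambda$ follows. Finally, $|\langle d,E_\theta Vd\rangle|\le\|E_\theta d\|\,\|VE_\theta d\|=w_\theta$, so the profile of $Vd$ is bounded by one. ∎

## B Spectral Data of the Hypercube

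*Proof of Lemma 3.3.* The Fourier transform in position splits $U$ into blocks

$$
U_y=D_y(2uu^\dagger-I),\qquad D_y=\operatorname{diag}\bigl((-1)^{y_a}\bigr)_a,\qquad y\in\{0,1\}^n .
$$

Suppose that $y$ has weight $k$ with $0<k<n$, and put $u_y=(D_yu-x_ku)/s_k$. The vectors $u,u_y$ are orthonormal, and

$$
U_yu=x_ku+s_ku_y,\qquad U_yu_y=x_ku_y-s_ku .
$$

Thus $(u\mp iu_y)/\sqrt2$ has eigenvalue $e^{\pm i\omega_k}$. On the complement of this plane, $U_y=-D_y$ has eigenvalues $\pm1$. For $k\in\{0,n\}$, all eigenvalues are $\pm1$, and $u$ is an eigenvector with eigenvalue $x_k$.

Let $Jc=|c,0\rangle$ for $c\in\mathbb C^n$, and let $E^y_\theta$ be the spectral projections of $U_y$. Then

$$
J^\dagger E_\theta|c,v\rangle=2^{-n}\sum_y(-1)^{y\cdot v}E_\theta^yc. \tag{B.1}
$$

The matrix $J^\dagger E_\theta J$ commutes with coordinate permutations, so it has the form $w_\theta uu^\dagger+w'_\theta(I-uu^\dagger)$. Proposition 3.2 therefore applies to every orthonormal basis of $\mathbb C^n$ that contains $u$.

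At an interior point this matrix has trace $b_k$, and $w_\theta=b_k/2$. Hence $w'_\theta=\lambda w_\theta$ there. At $0$ and $\pi$ we have $w_\theta=2^{-n}$. Multiplication by the parity sign of the position conjugates $U$ to $-U$ and fixes the range of $J$, so $w'_0=w'_\pi$. Normalization now gives $w'=(1-\lambda)\nu+\lambda w$.

Next take $c=u$ in (B.1). At $0$ and $\pi$, the right side is $2^{-n}u$ and $(-1)^j2^{-n}u$, respectively. At an interior point $\pm\omega_k$ it is

$$
\frac{b_k}2\bigl(K_j^n(k)\,u\mp i\bar u\bigr),\qquad
\bar u=\binom nk^{-1}\sum_{|y|=k}(-1)^{y\cdot v}u_y .
$$

This gives $f_j$. The $a$-th coordinate of $\bar u$ is $(K^n_{j\mp1}(k)-x_kK^n_j(k))/(s_k\sqrt n)$, with the upper sign when $v_a=1$. Also $\bar u\perp u$. Hence $\bar u=0$ for $j\in\{0,n\}$. Otherwise

$$
\bar u=\frac{K^n_{j-1}(k)-K^n_{j+1}(k)}{s_k\sqrt n}\sqrt{\frac{j(n-j)}n}\;e,
$$

where $e$ is the unit vector along $v-\frac jn(1,\dots,1)$.

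To evaluate the difference, extend a set of size $j-1$ by two coordinates. Only those $y$ that contain exactly one of the two contribute, so

$$
K^n_{j-1}(k)-K^n_{j+1}(k)=\frac{4k(n-k)}{n(n-1)}K^{n-2}_{j-1}(k-1)=\lambda ns_k^2K^{n-2}_{j-1}(k-1).
$$

The transverse part of (B.1) is thus $w'_\theta\,\rho_j(\theta)\,(-ie)$. Choosing $-ie$ as a basis vector completes the proof. ∎

*Proof of Lemma 3.6.* The weights are even in $\theta$, so $g$ is odd and vanishes at $0$ and $\pi$. Fix $0<k<n$. For $l\ne k$,

$$
\kappa_{\omega_k,\omega_l}+\kappa_{\omega_k,-\omega_l}=\frac{2s_k}{x_l-x_k}=\frac{ns_k}{k-l}. \tag{B.2}
$$

Also $\kappa_{\omega_k,-\omega_k}=x_k/s_k$. The indices $l=0,n$ each represent a single point, and $\frac{ns_k}2\bigl(\frac1k-\frac1{n-k}\bigr)=2x_k/s_k$. It follows that

$$
\sum_\varphi w_\varphi\kappa_{\omega_k,\varphi}=\frac{ns_k}2\sum_{l\ne k}\frac{b_l}{k-l}+\frac{b_kx_k}{2s_k},
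\qquad
\sum_\varphi\kappa_{\omega_k,\varphi}=ns_k\sum_{l\ne k}\frac1{k-l}-\frac{x_k}{s_k}.
$$

Therefore $g_{\omega_k}=\frac{ns_k}2\sum_{l\ne k}(b_k+b_l)/(k-l)$.

By partial fractions, $\sum_l(-1)^lb_l/(z-l)$ is a constant multiple of $\prod_{l=0}^n(z-l)^{-1}$. Comparing the constant terms of their Laurent series at $z=k$ gives

$$
b_k\sum_{l\ne k}\frac1{k-l}=-\sum_{l\ne k}\frac{(-1)^{k-l}b_l}{k-l}.
$$

Substitution yields $g_{\omega_k}=ns_kh_k$.

The sequence $h$ is the convolution of $b$ with the kernel $1/m$ on odd $m$. This kernel has Fourier series

$$
\sum_{m\text{ odd}}\frac{e^{im\xi}}m=\frac{i\pi}2\operatorname{sgn}\xi\qquad(0<|\xi|<\pi). \tag{B.3}
$$

The Fourier series of $b$ has modulus $\cos^n(\xi/2)$. Hence $|h_k|\le\frac14\int_{-\pi}^\pi\cos^n(\xi/2)\,d\xi=O(n^{-1/2})$, which bounds $g$. Finally, $|\arccos'|\ge1$, so $\Theta$ is $(2/n)$-separated. Corollary 3.5 then bounds $\Lambda$. ∎

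## C Absorbing Probabilities and Mean Times

By Proposition 3.2, Lemma 3.3 and Theorem 3.4,

$$
q_j=\|f_j\|_w^2+\|\rho_j\|_{w'}^2,\qquad m_j=\mathcal T_w[f_j]+\mathcal T_{w'}[\rho_j],
$$

where $\rho_n=0$.

### C.1 The Exact Values

*Proof of Theorem 4.1(a).* As a function of $y$, $K_j^n(|y|)$ is an average of $\binom nj$ distinct characters. Hence $\|f_j\|_w^2=\sum_kb_kK^n_j(k)^2=1/\binom nj$.

For $j<n$, use $b_ks_k^2=\frac{n-1}n\,2^{-(n-2)}\binom{n-2}{k-1}$ and the same identity in dimension $n-2$. This gives

$$
\|\rho_j\|_{w'}^2=\lambda\|\rho_j\|_w^2=\frac{j(n-j)}{n\binom{n-2}{j-1}}=\frac{n-1}{\binom nj}. \tag{C.1}
$$

So $q_j=n/\binom nj\le1$ for $j<n$, and $q_n=1$. ∎

*Proof of Theorem 4.1(b).* The profiles are $f_1=\cos\theta$ and $\rho_1=\sqrt{n-1}\,\sin\theta$. In either sector $e^{\pm i\theta}$ has mean zero. Thus $a_t(e^{-i\theta})=\mathbf 1_{t=1}$, and $a_1(e^{i\theta})$ is the mean $\mu$ of $\cos2\theta$. Together with (A.3), this gives

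$$
\mathcal T[\cos\theta]=\frac{n+\mu}2,\qquad \mathcal T[\sin\theta]=\frac{n-\mu}2 .
$$

For $w$ we have $\mu=2/n-1$. For $w'$ we have $\mu=1-\lambda+\lambda(2/n-1)=1-2/n$. Therefore $m_1=\frac n2(n-1+2/n)$. ∎

*Proof of Theorem 4.1(c).* The profile is $f_n(\pm\omega_k)=(-1)^k$. For a given $\theta$, only the points $\varphi$ of opposite parity contribute to (3.1). Their weights sum to $1/2$. By (B.2) and Lemma 3.6, the sum of $w_\varphi\kappa_{\theta\varphi}$ over them is $g_\theta/2$. Hence

$$
m_n=n+\frac12\sum_\theta g_\theta^2=n+4\sum_{k=1}^{n-1}k(n-k)h_k^2 .
$$

Write $k'=k-n/2$, so that $4k(n-k)=n^2-4k'^2$. Then

$$
m_n=n+n^2\sum_{k\in\mathbb Z}h_k^2-\sum_{k\in\mathbb Z}\min\{n^2,4k'^2\}\,h_k^2 .
$$

By (B.3) and Parseval's identity, $\sum_kh_k^2=\frac{\pi^2}4\sum_kb_k^2$. This supplies the stated leading term.

For the last sum, note that $k'h_k=\frac12+\eta_k$, where $\eta$ is the convolution of $(l-n/2)b_l$ with the kernel in (B.3). Parseval's identity gives $\sum_k\eta_k^2=O(\sqrt n)$. The last sum is therefore at most

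$$
\sum_{k\in\mathbb Z}\min\{n^2/k'^2,4\}\bigl(\tfrac12+2\eta_k^2\bigr)=O(n). \qquad ∎
$$

### C.2 The Remaining Distances

A transverse sector has almost all its weight at $0$ and $\pi$. These two points give the leading term of its runtime form.

**Lemma C.1 (Transverse runtime).** Let $f$ be real and vanish at $0$ and $\pi$. Put $\mathcal A=\sum_{\theta\text{ interior}}f_\theta^2/\sin^2\theta$. Then

$$
\mathcal T_{w'}[f]=\frac{\mathcal A}4+O\Bigl(\bigl(\mathcal A\,n^{-1/2}+\|f\|_w^2\,n^{1/2}\bigr)\log n\Bigr).
$$

*Proof.* Let $g'$ be the function $g$ for the weights $w'$. It vanishes at $0$ and $\pi$. At an interior point, $\sum_\varphi\nu_\varphi\kappa_{\theta\varphi}=\cot\theta$. Since $g$ is linear in the weights,

$$
g'_\theta=(1-\lambda)\cot\theta+\lambda g_\theta=\cot\theta+O(n^{-1/2}).
$$

In particular $g'_\theta=O(1/|\sin\theta|)$ and $\|g'\|_\infty=O(\sqrt n)$.

Split $w'_\varphi=(1-\lambda)\nu_\varphi+\lambda w_\varphi$ in (3.1). The first part contributes

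$$
\frac{1-\lambda}4\sum_{\theta\text{ interior}}f_\theta^2(1+g'_\theta\cot\theta)=\frac{\mathcal A}4\bigl(1+O(n^{-1/2})\bigr).
$$

Using $(f_\theta-f_\varphi)^2\le2f_\theta^2+2f_\varphi^2$, we bound the absolute value of the second part by

$$
\frac\lambda2\Bigl[\sum_\theta f_\theta^2\bigl(1+|g'_\theta|\,\Lambda\|w\|_\infty\bigr)+\|f\|_w^2\bigl(2n+\Lambda\|g'\|_\infty\bigr)\Bigr].
$$

Lemma 3.6 shows that this is within the stated error. ∎

**Lemma C.2 (An unweighted Krawtchouk sum).** Let $0\le p\le N$, and put $L=N+1$ and $\Delta=2p(N-p)+L$. Then

$$
\Bigl|\Delta\sum_{k=0}^NK_p^N(k)^2-L^2\Bigr|\le8L .
$$

*Proof.* Since $|K_p^N|=|K_{N-p}^N|$, we may assume $p\le N/2$. Define

$$
G_{a,b}=\binom Na\binom Nb,\qquad F_{a,b}=G_{a,b}\sum_kK_a^N(k)K_b^N(k),
$$

with both equal to zero when an index is out of range. We have $\sum_a\binom NaK_a^N(k)z^a=(1-z)^k(1+z)^{N-k}$. Summing a geometric series in $k$ gives

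$$
2(z+z')\sum_{a,b}F_{a,b}z^az'^b=\bigl((1+z)(1+z')\bigr)^L-\bigl((1-z)(1-z')\bigr)^L .
$$

For $0\le t\le p$, take $(a,b)=(p-t,p+1+t)$ and set $c_t=\binom La\binom Lb$. Comparing coefficients gives the first identity below, and direct calculation gives the second:

$$
F_{a-1,b}+F_{a,b-1}=c_t,\qquad
G_{a-1,b}+G_{a,b-1}=c_t\,\frac{a(L-b)+b(L-a)}{L^2}=c_t\,\frac{\Delta+2t(t+1)}{L^2}.
$$

The alternating sums over $t$ of the left sides telescope to $F_{p,p}$ and $G_{p,p}$. Hence

$$
L^2G_{p,p}-\Delta F_{p,p}=2\sum_{t=0}^p(-1)^tt(t+1)c_t. \tag{C.2}
$$

The ratio

$$
\frac{c_{t+1}}{c_t}=\frac{(p-t)(L-p-1-t)}{(p+2+t)(L-p+1+t)}
$$

decreases in $t$ and is at most $1-\frac{t+1}{p+1}$. So the sequence $t(t+1)c_t$ is unimodal, and $c_t\le c_0e^{-t(t+1)/(2p+2)}$. The maximum of $t(t+1)c_t$ is therefore at most

$$
(p+1)c_0=\frac{L^2G_{p,p}}{L-p}\le2LG_{p,p}.
$$

An alternating sum of a nonnegative unimodal sequence is at most twice its maximum in absolute value. Dividing (C.2) by $G_{p,p}$ proves the lemma. ∎

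*Proof of Theorem 4.1(d).* Since $|f_j|\le1$, inequality (3.2) and Lemma 3.6 give $\mathcal T_w[f_j]=O(n^{3/2}\log n)$.

For $f=\rho_j$, equation (C.1) gives $\|\rho_j\|_w^2\le n$. Lemma C.2 with $N=n-2$ and $p=j-1$ gives

$$
\frac{\mathcal A}4=\frac{j(n-j)}2\sum_{k=0}^{n-2}K^{n-2}_{j-1}(k)^2
=\frac{j(n-j)\,n^2}{4j(n-j)-2(n-1)}\bigl(1+O(1/n)\bigr)
=\frac{j_*n^2}{4j_*-2}+O(n).
$$

In particular $\mathcal A=O(n^2)$, and Lemma C.1 completes the proof. ∎

## D Early and Late Absorption

For a profile $f$ in the uniform sector, put $\alpha_t=\langle1,Z^tf\rangle$ and $\beta_t=\langle1,Z^t1\rangle$. Induction gives $Z^Tf=(ZQ)^Tf+\sum_{t<T}a_tZ^{T-t}1$. Taking means yields the renewal equation

$$
\alpha_T=\sum_{t=0}^Ta_t\beta_{T-t}. \tag{D.1}
$$

For $|z|<1$, the generating functions therefore satisfy $a(z)=\alpha(z)/\beta(z)$, where

$$
\alpha(z)=\sum_\theta\frac{w_\theta f_\theta}{1-ze^{i\theta}},\qquad
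\beta(z)=\sum_\theta\frac{w_\theta}{1-ze^{i\theta}} .
$$

The denominator does not vanish, because

$$
\operatorname{Re}\beta(z)=\frac12+\frac12\sum_\theta w_\theta\frac{1-|z|^2}{|1-ze^{i\theta}|^2}. \tag{D.2}
$$

### D.1 Absorption in Linear Time

We use the dual form of the large sieve inequality [12]. For $\delta$-separated points of $\mathbb R/2\pi\mathbb Z$, complex numbers $c_\theta$, and a set $I$ of consecutive integers,

$$
\sum_{t\in I}\Bigl|\sum_\theta c_\theta e^{it\theta}\Bigr|^2\le\Bigl(|I|+\frac{2\pi}\delta\Bigr)\sum_\theta|c_\theta|^2. \tag{D.3}
$$

On the hypercube we may take $\delta=2/n$.

**Lemma D.1 (Size of the denominator).** Let $z=e^{-1/n+i\xi}$ and $Y=(z+z^{-1})/2$. Then $1/|\beta(z)|=O(n^{-1/2}+|Y|)$.

*Proof.* Note that $|\cos\xi|\le|Y|$ and $|\operatorname{Im}Y|\ge|\sin\xi|/n$. If $|Y|\ge1/5$, the claim follows from (D.2).

Suppose next that $K/\sqrt n\le|Y|\le1/5$, for a constant $K$ chosen below. Then $|\operatorname{Im}Y|\ge1/(2n)$, and by conjugation we may assume $\operatorname{Im}Y>0$. Pairing $\theta$ with $-\theta$ gives

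$$
\beta(z)=\frac12+\frac{1-z^2}{4z}\,\Gamma,\qquad
\Gamma=\sum_k\frac{b_k}{Y-x_k}=\frac1Y+\frac1{Y^2}\sum_k\frac{b_kx_k^2}{Y-x_k}.
$$

The last sum equals $i\int_0^\infty e^{iYt}\chi''(t)\,dt$, where $\chi(t)=\sum_kb_ke^{-ix_kt}=\cos^n(t/n)$. The function $|\chi''|$ has period $\pi n$, and

$$
\int_0^{\pi n}|\chi''(t)|\,dt\le\int_0^\pi\bigl(n|\cos s|^{n-2}\sin^2s+|\cos s|^n\bigr)\,ds=O(n^{-1/2}).
$$

Since $|e^{iYt}|\le e^{-t/(2n)}$, that sum is $O(n^{-1/2})$, with a constant independent of $K$. Fix $K$ large enough that $|\Gamma|\ge1/(2|Y|)$. Using $|(1-z^2)/(2z)|^2=|Y^2-1|\ge24/25$, we obtain

$$
|\beta(z)|\ge\frac1{5|Y|}-\frac12\ge\frac1{10|Y|}.
$$

Finally, suppose that $|Y|\le K/\sqrt n$. Then some $\theta=\pm\omega_k$ with $|k-n/2|=O(\sqrt n)$ lies within $O(1/n)$ of $-\xi$. Its weight is $\Omega(n^{-1/2})$, so its term in (D.2) is $\Omega(\sqrt n)$. ∎

*Proof of Theorem 4.2.* Only the uniform sector contributes, with profile $(-1)^k$.

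For the lower bound, choose $T_0\equiv n\pmod2$ with $|T_0-\pi n/2|\le1$. As in [2], the expansion $\arccos x=\pi/2-x+O(|x|^3)$ gives

$$
T_0\omega_k=\frac{\pi(T_0-n)}2+\pi k+O\bigl(|x_k|+n|x_k|^3\bigr).
$$

The error has mean $O(n^{-1/2})$ under $b$. Hence $\alpha_{T_0}=\sum_k(-1)^kb_k\cos(T_0\omega_k)$ has modulus $1-o(1)$. By (D.3), $\sum_{t\le T_0}|\beta_t|^2=O(n)\sum_\theta w_\theta^2=O(\sqrt n)$. Cauchy–Schwarz in (D.1) now gives $\mathbb P(\tau\le T_0)=\Omega(n^{-1/2})$.

For the upper bound, note that $\alpha_{-1}=\alpha_0=\alpha_1=0$. Thus $Y\alpha(z)$ is the power series with coefficients

$$
\frac{\alpha_{t-1}+\alpha_{t+1}}2=\sum_\theta w_\theta f_\theta\cos\theta\,e^{it\theta}.
$$

Apply Parseval's identity on $|z|=e^{-1/n}$, then Lemma D.1, and then (D.3) on consecutive blocks of length $n$. This gives

$$
\begin{aligned}
\sum_t|a_t|^2e^{-2t/n}
&=O(1)\int_{-\pi}^\pi\bigl(n^{-1}|\alpha(z)|^2+|Y\alpha(z)|^2\bigr)\,d\xi\\
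&=O(n)\Bigl(\frac1n\sum_\theta w_\theta^2+\sum_\theta w_\theta^2\cos^2\theta\Bigr)=O(n^{-1/2}).
\end{aligned}
$$

For $T\le Cn$, the left side is at least $e^{-2C}\,\mathbb P(\tau\le T)$. ∎

### D.2 Moments Above the First

*Proof of Theorem 4.3.* Write $M_r=\mathbb E[\tau^r;\tau<\infty]$. By Theorem 4.1, $M_1=O(n^2)$.

For the lower bound, keep only the uniform sector. Its profile $f_j$ is even, has mean zero, is bounded by one, and equals one at $\theta=0$. Both $\alpha$ and $\beta$ have a simple pole at $z=1$, with equal residues. Therefore $\sum_ta_t=1$.

Now take $z=e^{-\varepsilon}$ with $\varepsilon=2^{3-n}$. By evenness, $\alpha(z)$ and $\beta(z)$ are real. Since $\beta(z)\ge1/2$ and $1-\cos\theta\ge2/n$ for $\theta\ne0$,

$$
|a(e^{-\varepsilon})|\le\sum_\theta w_\theta\frac{\sinh\varepsilon}{\cosh\varepsilon-\cos\theta}
\le2^{-n}\coth\frac\varepsilon2+\frac n2\sinh\varepsilon=\frac14+o(1).
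$$

For large $n$ it follows that $\sum_t|a_t|(1-e^{-\varepsilon t})\ge1/2$. For $1<r\le2$, Cauchy–Schwarz gives

$$
\frac14\le M_r\sum_{t\ge1}t^{-r}\min\{1,\varepsilon t\}^2=M_r\,O(\varepsilon^{r-1}).
$$

This is the required lower bound. For $r>2$, it follows from Hölder's inequality $M_2^{r-1}\le M_1^{r-2}M_r$.

For the upper bound, every weight in every sector is at least $2^{-n-1}$. By Corollary 3.5, there is an integer $R=2^nn^{O(1)}$ such that $\mathcal T[f]\le R\|f\|^2$ for all profiles in all sectors. Since $t\|(ZQ)^tf\|^2\le\mathcal T[f]$, we get $\|(ZQ)^{2R}\|^2\le1/2$. Hence $\mathbb P(2R\ell\le\tau<\infty)\le2^{-\ell}$ for every integer $\ell\ge0$. Splitting at time $2Rn^2$ gives

$$
M_r\le(2Rn^2)^{r-1}M_1+\sum_{\ell\ge n^2}\bigl(2R(\ell+1)\bigr)^r2^{-\ell}\le2^{(r-1)n}n^{O(1)}. \qquad ∎
$$

## E Basis Coin States

**Proposition E.1 (Starting from a basis coin).** Start the walk in $|a,v\rangle$ with $v\ne0$. The nominal absorbing time is $O(n^2)$. For $n=8$ and $v$ of weight four, the absorbing probability is at most $15/280$, whereas [1, Table 1] reports $0.1143$.

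*Proof.* The square root of the nominal time is a seminorm in the initial state. Taking inner products with the eigenvectors of Section B shows that, at each interior point,

$$
E_\theta|a,v\rangle=\frac i{\sqrt n\sin\theta}\,E_\theta\bigl(|u,v\oplus e_a\rangle-e^{i\theta}|u,v\rangle\bigr).
$$

The multiplier has modulus at most one. So the interior part of $|a,v\rangle$ is a sum of two states whose profiles are pointwise dominated by those of uniform-coin states. Apply (3.2) in the uniform sector and Lemma C.1 in the transverse sectors, treating real and imaginary parts separately. Each of the two states then has nominal time $O(n^2)$.

It remains to treat $E_0|a,v\rangle$ and $E_\pi|a,v\rangle$. By (B.1), each has a profile bounded by one in the uniform sector. In a suitable basis each has at most one nonzero transverse profile, bounded by $(w'_0)^{-1/2}\le2$. Since $\|g'\|_\infty=O(\sqrt n)$, Corollary 3.5 bounds their nominal times by $O(n^{3/2}\log n)$. This proves the first claim.

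For the second claim, the absorbing probability is the squared norm of the projection onto the sum of the sectors. Under coordinate permutations, that sum contains only trivial and standard representations. The orbit of $|a,v\rangle$ has $280$ elements, and its stabilizer has three orbits on the coordinates. By Frobenius reciprocity, the span of the orbit contains the trivial representation once and the standard representation twice. These have total dimension $15$. By symmetry, each basis state in the orbit has squared projection $15/280$ onto them. ∎
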